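\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\na}{\nabla}
\newcommand{\Lip}{\mathrm{Lip}_c}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}

\title{Riesz transforms associated to Schr\"odinger operators:
necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A=-\Delta-V$ on $\R^N$, $N\ge3$, where $V$ is any real potential, possibly a
distribution, for which the form of $A$ is comparable to the Dirichlet integral.
This includes every strongly subcritical $V\ge0$. For each such $V$ and each
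$p\in(1;\infty)$ we decide whether $\na A^{-1/2}$ is bounded on $L^p$. The answer
depends only on the positive solution $h$ of $Ah=0$. For $p<2$, boundedness is
equivalent to a reverse H\"older inequality of exponent $p'$ for $h$. For $p\ge2$,
it is equivalent to $\|\varphi\na h\|_p\le C\|h\na\varphi\|_p$ for all test
functions $\varphi$. For negative potentials we also prove a comparison principle
and an explicit criterion in the Kato class. The range of exponents may contain its
upper endpoint, and it may contain no $p>2$. The criterion for $p>2$ extends to
manifolds with the doubling property and the Poincar\'e inequality.\\
\textbf{Keywords:} Riesz transforms, Schr\"odinger operators, ground state,
off-diagonal estimates, Riemannian manifolds.
\end{abstract}

\section{Introduction and definitions}

Consider $A=-\Delta-V$ on $\R^N$, $N\ge3$. We allow $V$ to change sign and to be a
distribution $V=W+\operatorname{div}\Gamma$, where $W\in L^1_{loc}$ is a real
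function and $\Gamma\in L^2_{loc}$ is a real vector field. The operator is given by
the form
\[
\fa(u,v)=\int\na u\cdot\na v-\int Wuv+\int\Gamma\cdot\na(uv),\qquad D(\fa)=W^{1,2}.
\]

\begin{df}\label{adm}
The potential $V$ is \emph{admissible} if there are $C,\varepsilon>0$ such that, for
all $u\in W^{1,2}$,
\begin{equation}\label{form}
\int(|W|+|\Gamma|^2)u^2\le C\int|\na u|^2,\qquad
\fa(u,u)\ge\varepsilon\int|\na u|^2 .
\end{equation}
\end{df}

By a theorem of Maz'ya and Verbitsky \cite{MV2}, these are exactly the real
distributions for which $\|A^{1/2}u\|_2\approx\|\na u\|_2$. A function $V\ge0$ is
admissible if and only if it is \emph{strongly subcritical}, that is,
$\int Vu^2\le\alpha\int|\na u|^2$ for some $\alpha<1$. For admissible $V$, the Riesz
transform $\na A^{-1/2}$ is bounded on $L^2$. We want to know on which other $L^p$
it is bounded.

For operators $-\Delta+U$ with $U\ge0$, exponents $p>2$ were reached by Shen
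\cite{Sh1} and by Auscher and Ben Ali \cite{ABA} when $U$ is in a reverse H\"older
class. The range $p\le2$ has recently been obtained on all complete manifolds, by
Chen, Jiang, Li and Li \cite{CJLL} for $U=0$ and by Ouhabaz \cite{Ou1} in general.

Negative potentials were studied by Assaad \cite{As}, whose stated aim was to find
optimal conditions on $V$ and the best range of $p$. For strongly subcritical
$V\ge0$ she proved boundedness for $p\in(p_0';2]$, where
$p_0=2N/\big((N-2)(1-\sqrt{1-\alpha})\big)$. She showed that the inverse-square
potential excludes $p<p_0'$ and $p>Np_0/(N+p_0)$. If moreover $V$ is in the Kato
subclass $K_N^\infty$ and in $L^{N/2}$, she obtained the range $(1;N)$. Assaad and
Ouhabaz \cite{AO} and Devyver \cite{De} gave further sufficient conditions for
$p>2$, on manifolds, under integrability or decay assumptions on $V$. The exact
range is known for model classes: smooth decaying potentials on asymptotically conic
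manifolds \cite{GH}, and inverse-square potentials \cite{HL,KMVZZ}. To our
knowledge, no condition on a general $V$ has been shown to be both necessary and
sufficient.

We give such a condition for every $p$. An admissible operator has a unique positive
solution $h$ of $Ah=0$, up to a constant factor (Section \ref{s2}). We call it the
\emph{ground state}. Consider the following properties, where $B$ runs over all
balls, $r$ is the radius of $B$, and $\varphi$ runs over the space $\Lip$ of
compactly supported Lipschitz functions:
\begin{gather}
\Big(\fint_Bh^q\Big)^{1/q}\le C\fint_Bh,\tag{$RH_q$}\\
h\in L^p_{loc}\quad\text{and}\quad
\int|\na h|^p|\varphi|^p\le C\int h^p|\na\varphi|^p,\tag{$C_p$}\\
\Big(\fint_B|\na h|^q\Big)^{1/q}\le\frac Cr\fint_Bh.\tag{$B_q$}
\end{gather}

\begin{teo}\label{main}
Let $V$ be admissible on $\R^N$.
\begin{itemize}
\item[(a)] For $p\in(1;2)$, $\na A^{-1/2}$ is bounded on $L^p$ if and only if
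$(RH_{p'})$ holds.
\item[(b)] For $p\in[2;\infty)$, $\na A^{-1/2}$ is bounded on $L^p$ if and only if
$(C_p)$ holds. In that case $\|A^{1/2}u\|_p\approx\|h\na(u/h)\|_p$ for
$u\in W^{1,2}$.
\end{itemize}
\end{teo}

For $p=2$, condition $(C_p)$ restates the second inequality in \eqref{form}. So
$(C_p)$ is the $L^p$ form of strong subcriticality. Apart from one endpoint, the
range can be read from averages over balls.

\begin{cor}\label{range}
Let $p_-$ be the dual exponent of $\sup\{q:(RH_q)\text{ holds}\}$, and let
$p_+=\sup\{q\ge2:(B_q)\text{ holds}\}$. The set of $p\in(1;\infty)$ for which
$\na A^{-1/2}$ is bounded on $L^p$ is $(p_-;p_+)$ or $(p_-;p_+]$.
\end{cor}

Section \ref{s5} concerns $V\ge0$. We show that boundedness on $L^p$ passes from $V$
to every $V'$ with $|V'|\le V$. For $V\in K_N^\infty$ we replace the hypothesis
$V\in L^{N/2}$ of \cite{As} by a necessary and sufficient condition on $V$ itself.
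All the ranges $(1;2]$, $(1;q)$ and $(1;q]$, with $2<q<N$, occur for small compactly
supported potentials in this class. In contrast, for the Laplace--Beltrami operator
under doubling and Poincar\'e assumptions the range is open \cite{AC}. Section
\ref{s6} treats manifolds. We do not treat critical operators, nor potentials that
violate the first inequality in \eqref{form}, such as those growing at infinity.

The proof starts from the ground state transform, which is classical and was applied
to Riesz transforms in \cite{De} with $h$ bounded above and below. Here $h$ may
vanish or blow up, and we first show that $h^2dx$ still satisfies the Poincar\'e
inequality. The main step is Proposition \ref{key}. It shows that an $L^p$ bound on
the gradient of the single solution $h$ controls $h\na(u/h)$, with an exponent
larger than $p$, for every solution $u$. No smallness is required. The extrapolation
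theorems of \cite{BK,ACDH} then apply to $h\na h^{-1}A^{-1/2}$, and $(C_p)$ controls
the rest of the Riesz transform.

Functions are real-valued, $|B|$ is the measure of $B$, and $\mathcal M$ is the
Hardy--Littlewood maximal operator. Boundedness on $L^p$ means an estimate on
$L^2\cap L^p$. The letters $C,c$ denote positive constants that do not depend on
balls or test functions.

\section{Off-diagonal estimates}\label{s2}

With Section \ref{s6} in mind, we use only the doubling property and the $L^2$
Poincar\'e inequality, except in statements marked \emph{Euclidean}. We use freely
the following consequences (see \cite{BB,SC}):
\begin{itemize}
\item the Gaussian bounds for $e^{t\Delta}$, the John--Nirenberg inequality, and
Gehring's lemma, also with a right-hand side;
\item in a reverse H\"older inequality from $2B$ to $B$, valid on all balls, the
exponent on the right may be lowered to any $s>0$;
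\item for a doubling measure, a Poincar\'e inequality with $3B$ on the right implies
the same inequality with $B$;
\item there is $\kappa>1$ such that, for $q\ge2$,
\begin{equation}\label{sob}
\Big(\fint_B|u|^{\kappa q}\Big)^{1/\kappa q}\le
Cr\Big(\fint_B|\na u|^q\Big)^{1/q}+C\Big(\fint_B|u|^q\Big)^{1/q}.
\end{equation}
\end{itemize}

A \emph{solution} in an open set $\Omega$ is a function $h\in W^{1,2}_{loc}(\Omega)$
with $\fa(h,\psi)=0$ for all $\psi\in W^{1,2}$ compactly supported in $\Omega$. If
$h>0$ a.e., we put
\[
b=\frac{\na h}{h},\qquad Du=\na u-bu,\qquad h_B=\exp\fint_B\log h .
\]
Note that $D(h\varphi)=h\na\varphi$. On $\R^N$ the next proposition is essentially
due to Jaye, Maz'ya and Verbitsky \cite{JMV}.

\begin{prop}\label{gs}
There is a global solution $h>0$. It satisfies, for $u\in W^{1,2}$ and all balls,
\begin{gather}
\int|b|^2u^2\le C\int|\na u|^2,\qquad \fa(u,u)=\int|Du|^2,\label{rep}\\
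\fint_B|b|^2\le\frac C{r^2},\qquad h_{2B}\approx h_B,\qquad
\Big(\fint_Bh^{2\kappa}\Big)^{1/2\kappa}\le Ch_B.\label{ainf}
\end{gather}
\end{prop}

\begin{proof}
First let $h\ge0$, $h\not\equiv0$, be a solution in a connected open set $\Omega$.
Put $\theta=h/(h+\delta)$ and $b_\delta=\na\log(h+\delta)$, so that
$\na\theta=(1-\theta)b_\delta$. Testing with $\varphi^2/(h+\delta)$, where
$\varphi\in\Lip(\Omega)$, gives
\begin{equation}\label{log}
\int|b_\delta|^2\varphi^2=2\int\varphi\,b_\delta\cdot\na\varphi
-\int W\theta\varphi^2+\int\Gamma\cdot\na(\theta\varphi^2).
\end{equation}
By \eqref{form} and the Cauchy--Schwarz inequality,
$\int|b_\delta|^2\varphi^2\le C\int|\na\varphi|^2$ uniformly in $\delta$. Apply the
Poincar\'e inequality to $\log(h+\delta)$ and let $\delta\to0$. This shows that no
ball well inside $\Omega$ meets both $\{h=0\}$ and $\{h>0\}$ in positive measure.
Hence $h>0$ a.e. Letting $\delta\to0$ in \eqref{log} gives \eqref{rep} for
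$\varphi$, and by density for all $u\in W^{1,2}$ compactly supported in $\Omega$.

Now consider balls of which a fixed multiple lies in $\Omega$. A cutoff in
\eqref{rep} gives the first bound in \eqref{ainf}. So $\log h$ has bounded mean
oscillation. Therefore $h_{2B}\approx h_B$, and $\fint_Bh^s\le Ch_B^s$ for some
$s>0$. Taking $u=h\varphi$ in \eqref{form} and \eqref{rep} gives
$\varepsilon\int|\na(h\varphi)|^2\le\int h^2|\na\varphi|^2$. With \eqref{sob} we
obtain $(\fint_Bh^{2\kappa})^{1/2\kappa}\le C(\fint_{2B}h^2)^{1/2}$. Lowering the
exponent on the right to $s$ completes \eqref{ainf}.

For existence, let $\Omega_R=B(o,R)$. The Lax--Milgram lemma gives a solution
$h_R\in1+W_0^{1,2}(\Omega_R)$, which is not identically zero. Testing with its
negative part shows that $h_R\ge0$. Multiply $h_R$ by a constant so that $\log h_R$
has mean zero on $B(o,1)$. By the estimates above, $h_R$ and $\log h_R$ are bounded
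in $W^{1,2}_{loc}$ as $R\to\infty$. A subsequence converges, weakly and a.e., to a
positive global solution.
\end{proof}

Fix $h$ and put $d\nu=h^2dx$. By \eqref{ainf} and Jensen's inequality,
$\fint_Bh\approx h_B$ and $\nu(B)\approx h_B^2|B|$. In particular $\nu$ is doubling.
If $hg\in W^{1,2}_{loc}$, we define $\na g=h^{-1}D(hg)$. This is the usual gradient
when $g$ is Lipschitz. Since $h\min(g,t)=\min(hg,th)$, it obeys the usual rule for
truncations.

\begin{prop}\label{poinc}
If $hg\in W^{1,2}_{loc}$, then for every ball
\[
\inf_{a\in\R}\int_B|g-a|^2d\nu\le Cr^2\int_B|\na g|^2d\nu .
\]
\end{prop}

\begin{proof}
Put $e(B)=r\big(\nu(B)^{-1}\int_B|\na g|^2d\nu\big)^{1/2}$. We claim that if $s<t$,
and if $\{g\le s\}$ and $\{g\ge t\}$ both occupy at least a fraction $\delta$ of
$|B|$, then $t-s\le C_\delta\,e(B)$.

After an affine change and a truncation, we may assume $s=0$, $t=1$ and
$0\le g\le1$. We also normalize $h_B=1$. Let $\psi$ be $0$ on
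$(-\infty;-2\Lambda]$, $1$ on $[-\Lambda;\infty)$, and affine in between. Then
$v=g\,\psi(\log h)$ belongs to $W^{1,2}(B)$, and
\[
|\na v|\le e^{2\Lambda}h|\na g|+|b|/\Lambda .
\]
By \eqref{ainf} and the Poincar\'e inequality, $\{\log h<-\Lambda\}$ occupies at
most a fraction $C\Lambda^{-2}$ of $B$. So for large $\Lambda$, each of the sets
$\{v=0\}$ and $\{v=1\}$ occupies at least a fraction $\delta/2$. The unweighted
Poincar\'e inequality gives
\[
c_\delta\le r^2\fint_B|\na v|^2\le Ce^{4\Lambda}e(B)^2+C\Lambda^{-2}.
\]
Choosing $\Lambda$ large in terms of $\delta$ proves the claim.

Let $m(B)$ be a median of $g$ on $B$ for the unweighted measure. For $x\in B$ put
$B_j=B(x,2^{1-j}r)$, $j\ge0$. The claim gives $|m(B)-m(B_0)|\le Ce(B_0)$ and
$|m(B_{j+1})-m(B_j)|\le Ce(B_j)$. Since $m(B_j)\to g(x)$ for a.e.\ $x$,
\[
|g(x)-m(B)|\le C\sum_{j\ge0}e\big(B(x,2^{1-j}r)\big).
\]
By Fubini's theorem and doubling, the $j$-th term has $L^2(B,\nu)$ norm at most
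$C2^{-j}r\|\na g\|_{L^2(3B,\nu)}$. Summing over $j$ gives the inequality with $3B$ on
the right, which suffices.
\end{proof}

Cover the space by balls $B_i$ of radius $\eta$ with bounded overlap. Take a
subordinate partition of unity with $|\na\chi_i|\le C/\eta$, and let
$g_\eta=\sum_i\chi_i\,\nu(B_i)^{-1}\int_{B_i}g\,d\nu$. Proposition \ref{poinc} gives
\begin{equation}\label{conv}
|\na g_\eta|^2\le\frac C{\nu(B_i)}\int_{3B_i}|\na g|^2d\nu\quad\text{on }B_i,
\qquad g_\eta\to g\ \text{ in }L^2_{loc}(\nu).
\end{equation}
The form $\int|\na g|^2d\nu=\fa(hg,hg)$, with domain $\{g:hg\in W^{1,2}\}$, is a
strongly local Dirichlet form on $L^2(\nu)$. By cutoffs, \eqref{conv} and Mazur's
lemma, $\Lip$ is a core. Continuous functions with $|\na g|\le1$ are Lipschitz by
Proposition \ref{poinc}, so the intrinsic distance is the original distance $d$. Its
operator is $L=h^{-1}Ah$. Let $P_t=e^{-tL}$, with kernel $p_t$ relative to $\nu$.

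\begin{teo}\label{heat}
The positive solution $h$ is unique up to a constant factor, and $P_t1=1$. The
kernel of $e^{-tA}$ is $h(x)h(y)p_t(x,y)$, and
\[
\frac{c\,e^{-Cd(x,y)^2/t}}{\nu(B(x,\sqrt t))}\le p_t(x,y),\qquad
p_t(x,y)+t|\partial_tp_t(x,y)|\le\frac{C\,e^{-cd(x,y)^2/t}}{\nu(B(x,\sqrt t))}.
\]
If $Lg=F$ weakly in $2B$, then for some constant $a$
\begin{equation}\label{moser}
\sup_B|g-a|\le\frac{Cr}{h_B}\Big(\fint_{2B}|h\na g|^2\Big)^{1/2}+Cr^2\sup_{2B}|F|.
\end{equation}
\end{teo}

\begin{proof}
For a regular strongly local Dirichlet form, doubling and the Poincar\'e inequality
imply conservation, the Gaussian bounds, the Harnack inequality, and the estimate
\[
\sup_B|g|\le C\Big(\nu(2B)^{-1}\int_{2B}g^2d\nu\Big)^{1/2}+Cr^2\sup_{2B}|F| ;
\]
see Sturm \cite{St} and Biroli--Mosco \cite{BM}. Applying this estimate to $g-a$ and
using Proposition \ref{poinc} gives \eqref{moser}. If $\tilde h$ is another positive
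solution, then $\tilde h/h$ is positive and $L$-harmonic. It is constant by the
Harnack inequality.
\end{proof}

\begin{prop}\label{off}
\emph{(i)} Assume $(RH_q)$ with $q\ge2$. If $B,B'$ have radius $\sqrt t$ and $f$ is
supported in $B'$, then
\[
\Big(\fint_B|e^{-tA}f|^q\Big)^{1/q}\le
Ce^{-cd(B,B')^2/t}\Big(\fint_{B'}|f|^{q'}\Big)^{1/q'}.
\]
In particular $e^{-tA}$ is uniformly bounded on $L^s$ for $s\in[q';q]$.

\emph{(ii)} Let $H$ be $A$ or $-\Delta+r^{-2}$. Let $\fd$ be a linear operator with
$\|\fd u\|_2\le C\|H^{1/2}u\|_2$ and $|\fd(\chi u)-\chi\fd u|\le|u\na\chi|$ for
bounded Lipschitz $\chi$. If $f$ is supported in $E$, then
\begin{equation}\label{gaf}
\|\sqrt t\,\fd e^{-tH}f\|_{L^2(F)}\le Ce^{-cd(E,F)^2/t}\|f\|_2 .
\end{equation}
\end{prop}

\begin{proof}
Part (i) follows from Theorem \ref{heat} and H\"older's inequality. Indeed the
ratios $h_{B'}/h_B$ and $|B'|/|B|$ grow at most polynomially in $d(B,B')/\sqrt t$.
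Covering the space by balls of radius $\sqrt t$ gives the bound on $L^s$.

In (ii) we may assume $d(E,F)\ge\sqrt t$. Let $v=e^{-tH}f$. Take $\chi$ equal to $1$
on $F$ and to $0$ within distance $d(E,F)/2$ of $E$, with $|\na\chi|\le2/d(E,F)$.
Then
\[
\|H^{1/2}(\chi v)\|_2^2=(Hv,\chi^2v)+\|v\na\chi\|_2^2 .
\]
The Davies--Gaffney estimates for $e^{-tH}$ and $tHe^{-tH}$ now give \eqref{gaf}.
For $H=A$ they hold because they hold for the Dirichlet form of $L$.
\end{proof}

\section{Boundedness of $\na A^{-1/2}$ on $L^p$ for $p\in(1;2]$}\label{s3}

\begin{teo}\label{low}
Let $p\in(1;2)$. If $(RH_{p'})$ holds, then $\na A^{-1/2}$ and $DA^{-1/2}$ are
bounded on $L^p$, and
\begin{equation}\label{rev}
\|A^{1/2}u\|_{p'}\le C\|Du\|_{p'},\qquad u\in W^{1,2}.
\end{equation}
Conversely \emph{(Euclidean)}, if $\na A^{-1/2}$ is bounded on $L^p$, then
$(RH_{p'})$ holds.
\end{teo}

We use the following result of Blunck and Kunstmann \cite{BK}. The same argument is
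carried out for Schr\"odinger operators in \cite[Section 3]{As} and in \cite{AO}.

\begin{teo}\label{bk}
Let $H\ge0$ be an injective self-adjoint operator on $L^2$ of a doubling space, and
let $s\in[1;2)$. Assume that
\[
\Big(\fint_B|e^{-tH}f|^2\Big)^{1/2}\le
Ce^{-cd(B,B')^2/t}\Big(\fint_{B'}|f|^s\Big)^{1/s}
\]
for balls $B,B'$ of radius $\sqrt t$ and $f$ supported in $B'$. Assume also that
$\fd H^{-1/2}$ is bounded on $L^2$ and that \eqref{gaf} holds. Then $\fd H^{-1/2}$
is bounded on $L^p$ for $p\in(s;2]$, with a norm controlled by $p$ and the constants
in these hypotheses.
\end{teo}

\begin{proof}[Proof of Theorem \ref{low}]
By Gehring's lemma, $(RH_q)$ holds for some $q>p'$. By Proposition \ref{off},
Theorem \ref{bk} applies with $s=q'$, both to $\fd=\na$ and to $\fd=D$. Inequality
\eqref{rev} follows from the identity $(A^{1/2}u,f)=(Du,DA^{-1/2}f)$.

For the converse, let $f\ge0$ be bounded and supported in $B$. Sobolev's inequality
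gives $\|A^{-1/2}f\|_{p^*}\le C\|f\|_p$, where $1/p^*=1/p-1/N$. By the lower bound
in Theorem \ref{heat}, on $B$ we have
\[
A^{-1/2}f\ge c\int_{r^2}^{2r^2}e^{-tA}f\,\frac{dt}{\sqrt t}
\ge\frac{c\,r\,h}{h_B^2|B|}\int_Bhf .
\]
Now $\|h\|_{L^{p^*}(B)}\ge h_B|B|^{1/p^*}$ and $r|B|^{1/p^*}\approx|B|^{1/p}$. Hence
$\int_Bhf\le Ch_B|B|^{1/p'}\|f\|_p$, which is $(RH_{p'})$.
\end{proof}

\section{Boundedness of $\na A^{-1/2}$ on $L^p$ for $p\in(2;\infty)$}\label{s4}

The next theorem contains Theorem \ref{main}(b). Its hypothesis on $\Delta$ is
automatic on $\R^N$.

\begin{teo}\label{high}
Let $p\in(2;\infty)$. If $\na A^{-1/2}$ is bounded on $L^p$, then $(C_p)$ holds.
Conversely, assume $(C_p)$ and that $\na(-\Delta)^{-1/2}$ is bounded on $L^p$. Then
$\na A^{-1/2}$ is bounded on $L^p$, and $\|A^{1/2}u\|_p\approx\|Du\|_p$ for
$u\in W^{1,2}$.
\end{teo}

\begin{lem}\label{cp}
Let $p\ge2$ and assume $(C_p)$. Then $(RH_{\kappa p})$ and $(B_p)$ hold, and
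\begin{equation}\label{cpext}
\|\na u\|_p\le C\|Du\|_p,\qquad u\in W^{1,2}\cap L^p .
\end{equation}
\end{lem}

\begin{proof}
A cutoff in $(C_p)$ gives
$(\fint_B|\na h|^p)^{1/p}\le Cr^{-1}(\fint_{2B}h^p)^{1/p}$. By \eqref{sob},
$(\fint_Bh^{\kappa p})^{1/\kappa p}\le C(\fint_{2B}h^p)^{1/p}$. Lowering the
exponent on the right to $1$ gives $(RH_{\kappa p})$, and then $(B_p)$.

Let $u=hg\in W^{1,2}$ have compact support, so that $g_\eta\in\Lip$. By \eqref{conv}
and $(RH_p)$,
\[
\int h^p|\na g_\eta|^p\le C\sum_i|B_i|\Big(\fint_{3B_i}|Du|^2\Big)^{p/2}
\le C\|Du\|_p^p .
\]
Condition $(C_p)$ and Fatou's lemma give $\|g\na h\|_p\le C\|Du\|_p$. Since
$\na u=Du+g\na h$, this proves \eqref{cpext} for such $u$. For general
$u\in W^{1,2}\cap L^p$, apply it to $\chi_Ru$, where $\chi_R=1$ on $B(o,R)$ and
$|\na\chi_R|\le1/R$, and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}: necessity]
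We iterate the Sobolev inequality, in the spirit of the counterexample in \cite{As}.
Suppose that $(RH_q)$ holds for some $q\in[2;p]$. By interpolation, $\na A^{-1/2}$
is bounded on $L^q$. By \eqref{rev}, or by \eqref{rep} if $q=2$,
\[
\|\na(h\varphi)\|_q\le C\|A^{1/2}(h\varphi)\|_q\le C\|h\na\varphi\|_q,
\qquad\varphi\in\Lip .
\]
This is $(C_q)$, and Lemma \ref{cp} gives $(RH_{\kappa q})$. Starting from $(RH_2)$,
we reach $(RH_p)$ in finitely many steps. One more step gives $(C_p)$.
\end{proof}

Sufficiency rests on the following estimate.

\begin{prop}\label{key}
Let $p>2$. Assume $(B_p)$, $(RH_{\kappa p})$, and that $\na(-\Delta)^{-1/2}$ is
bounded on $L^p$. Then there are $q>p$ and $\lambda>1$ such that, whenever $Lg=F$
weakly in $\lambda B$,
\begin{equation}\label{keyeq}
\Big(\fint_B|h\na g|^q\Big)^{1/q}\le
\frac{Ch_B}r\Big(\sup_{\lambda B}|g|+r^2\sup_{\lambda B}|F|\Big).
\end{equation}
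\end{prop}

\begin{proof}
In Steps 1 and 2 we prove \eqref{keyeq} with $q=p$ and $\lambda=4$. We may assume
$|g|\le1$ and $|F|\le r^{-2}$ on $4B$. The equation reads
\begin{equation}\label{eq}
\int\na g\cdot\na k\,d\nu=\int Fk\,d\nu
\end{equation}
for all $k$ such that $hk\in W^{1,2}$ has compact support in $4B$.

\emph{Step 1: $|\na g|^2$ is form bounded for the unweighted Laplacian.}
Let $\zeta\in\Lip(4B)$ and $\theta=h/(h+\delta)$. The function
$k=g\zeta^2/(h+\delta)^2$ is allowed in \eqref{eq}, and gives
\[
\int\theta^2|\na g|^2\zeta^2\le
2\int\theta^2|\na g|\big(|\zeta\na\zeta|+|b|\zeta^2\big)+r^{-2}\int\zeta^2 .
\]
Use the Cauchy--Schwarz inequality and \eqref{rep}, and let $\delta\to0$. We obtain
$\int|\na g|^2\zeta^2\le C\int(|\na\zeta|^2+r^{-2}\zeta^2)$. Put
\[
\beta=|\na g|1_{2B},\qquad H=-\Delta+r^{-2},\qquad
\fd\psi=(\na\psi,\ \beta\psi,\ \psi/r).
\]
After a cutoff, the last estimate gives $\|\fd\psi\|_2\le C\|H^{1/2}\psi\|_2$ on
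$W^{1,2}$. The kernel of $e^{-tH}$ has a Gaussian bound, uniformly in $r$. So
Proposition \ref{off}(ii) and Theorem \ref{bk} with $s=1$ give
\begin{equation}\label{dual}
\|\fd H^{-1/2}f\|_{p'}\le C\|f\|_{p'},
\end{equation}
where $C$ does not depend on $g$ or $B$.

\emph{Step 2: the estimate in $L^p$.}
Taking $k=\psi/h$ in \eqref{eq} gives
\[
\int h\na g\cdot\na\psi=\int(\na h\cdot\na g+hF)\psi
\]
for $\psi\in W^{1,2}$ with compact support in $4B$. Let $\chi\in\Lip(2B)$ equal $1$
on $B$, with $0\le\chi\le1$ and $|\na\chi|\le C/r$. Put $v=\chi hg$. Replacing $\psi$
by $\chi\psi$, we find for every $\psi\in W^{1,2}$
\[
\int\na v\cdot\na\psi=\int g\,\na(\chi h)\cdot\na\psi
+\int(\chi\na h-h\na\chi)\cdot\na g\;\psi+\int\chi hF\psi .
\]
Let $\Theta=(|\na h|+h/r)1_{2B}$. Since $|v|\le r\Theta$, it follows that
\[
|(H^{1/2}v,H^{1/2}\psi)|\le C\int\Theta\,|\fd\psi| .
\]
Take $\psi=H^{-1/2}f$ and use \eqref{dual}. This gives
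$\|H^{1/2}v\|_p\le C\|\Theta\|_p$.

For $x\ge0$ and $\delta>0$ we have
\begin{equation}\label{root}
\Big(\frac x{x+\delta}\Big)^{1/2}=1-\sum_{j\ge1}c_j\Big(\frac\delta{x+\delta}\Big)^j,
\qquad c_j\ge0,\quad\sum_jc_j=1 .
\end{equation}
Hence $(-\Delta)^{1/2}H^{-1/2}$ has norm at most $2$ on $L^p$. The hypothesis on
$\Delta$ now gives $\|\na v\|_p\le C\|\Theta\|_p$. On $B$ we have
$h\na g=\na v-g\na h$. By $(B_p)$ and $(RH_p)$,
$\|\Theta\|_p\le Cr^{-1}h_B|B|^{1/p}$. This proves \eqref{keyeq} with $q=p$ and
$\lambda=4$.

\emph{Step 3: gain in the exponent.}
Now take $\lambda$ large and put $X=h\na g$ and $S=\sup_{\lambda B}|F|$. Let $B'$ be
a ball with $8B'\subset\lambda B$ and radius at most $\lambda r$. Apply Step 2 on
$B'$ to $g-a$, with $a$ given by \eqref{moser} for the ball $4B'$. We obtain
\[
\Big(\fint_{B'}|X|^p\Big)^{1/p}\le C\Big(\fint_{8B'}|X|^2\Big)^{1/2}
+CrS\Big(\fint_{8B'}h^2\Big)^{1/2}.
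\]
Gehring's lemma gives $q\in(p;\kappa p]$ and a fixed $\lambda_1$ such that
\[
\Big(\fint_B|X|^q\Big)^{1/q}\le C\Big(\fint_{\lambda_1B}|X|^p\Big)^{1/p}
+CrS\Big(\fint_{\lambda_1B}h^q\Big)^{1/q}.
\]
Step 2 on $\lambda_1B$ and $(RH_{\kappa p})$ conclude the proof.
\end{proof}

We also need the theorem of Auscher, Coulhon, Duong and Hofmann \cite{ACDH}, in the
form given in \cite{AM}.

\begin{teo}\label{acdh}
Let $T$ be bounded on $L^2$ of a doubling space, let $(S_r)_{r>0}$ be linear
operators on $L^2$, and let $q>2$. Assume that for all $f\in L^2$, all balls $B$ and
all $x\in B$,
\begin{align}
\Big(\fint_B|T(I-S_r)f|^2\Big)^{1/2}&\le C\mathcal M(|f|^2)(x)^{1/2},\label{h1}\\
\Big(\fint_B|TS_rf|^q\Big)^{1/q}&\le C\mathcal M(|Tf|^2)(x)^{1/2}.\label{h2}
\end{align}
Then $T$ is bounded on $L^p$ for $p\in(2;q)$.
\end{teo}

\begin{proof}[Proof of Theorem \ref{high}: sufficiency]
By Lemma \ref{cp}, Proposition \ref{key} applies and provides $q>p$. We use Theorem
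\ref{acdh} with $T=DA^{-1/2}$ and $S_r=I-(I-e^{-r^2A})^m$. For large $m$,
\eqref{h1} follows from doubling and \eqref{gaf} alone; see \cite[Lemma 3.1]{ACDH}.

To prove \eqref{h2}, first let $f=A^{1/2}u$ with $u=hg_0\in W^{1,2}$, so that
$Tf=h\na g_0$. Then $TS_rf$ is a fixed linear combination of the functions
$h\na P_tg_0$, where $t=kr^2$ and $1\le k\le m$. Let $a$ be the $\nu$-mean of $g_0$
on $B$, and put $g=P_tg_0-a=P_t(g_0-a)$. Then $Lg=-\partial_tP_t(g_0-a)$. By Theorem
\ref{heat}, on $\lambda B$ we have
\begin{align*}
|g|+r^2|Lg|&\le C\sum_{j\ge0}\frac{e^{-c4^j}}{\nu(2^jB)}\int_{2^jB}|g_0-a|\,d\nu\\
&\le\frac{Cr}{h_B}\sum_{j\ge0}2^{-j}\Big(\fint_{2^jB}|Tf|^2\Big)^{1/2}.
\end{align*}
The second line uses Proposition \ref{poinc} on the balls $2^jB$, and
$h_{2^jB}\ge C^{-j}h_B$. Proposition \ref{key} now gives
\[
\Big(\fint_B|TS_rf|^q\Big)^{1/q}\le
C\sum_{j\ge0}2^{-j}\Big(\fint_{2^jB}|Tf|^2\Big)^{1/2}.
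\]
The range of $A^{1/2}$ is dense, so this extends to all $f\in L^2$. It implies
\eqref{h2}. Thus $DA^{-1/2}$ is bounded on $L^p$. Together with \eqref{rev}, this
gives $\|A^{1/2}u\|_p\approx\|Du\|_p$.

Finally, let $f\in L^2\cap L^p$ and $u_\delta=(A+\delta)^{-1/2}f$. The semigroup is
uniformly bounded on $L^p$ by Proposition \ref{off}(i). Hence
$u_\delta\in W^{1,2}\cap L^p$, and \eqref{root} gives
$\|A^{1/2}u_\delta\|_p\le C\|f\|_p$. By \eqref{cpext},
\[
\|\na u_\delta\|_p\le C\|Du_\delta\|_p\le C\|f\|_p .
\]
As $\delta\to0$, $\na u_\delta\to\na A^{-1/2}f$ in $L^2$. Fatou's lemma ends the
proof.
\end{proof}

This completes the proof of Theorem \ref{main}. Corollary \ref{range} follows from
it, from Gehring's lemma, from Lemma \ref{cp}, and from the next proposition. The
latter is a weighted Fefferman--Phong inequality, proved by the usual stopping time
argument (compare \cite{Pe}).

\begin{prop}[Euclidean]
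If $2<p<q$, then $(B_q)$ implies $(C_p)$.
\end{prop}

\begin{proof}
Clearly $h\in L^p_{loc}$. Let $\varphi\in\Lip$ and $X=h\na\varphi$. For a dyadic
cube $Q$ of side $\ell(Q)$, put
\[
m_Q=\Big(\frac1{\nu(Q)}\int_Q|\na\varphi|^2d\nu\Big)^{1/2}
\approx\frac1{h_Q}\Big(\fint_Q|X|^2\Big)^{1/2}.
\]
Proposition \ref{poinc} also holds on cubes, which are the balls of an equivalent
norm. Telescoping the $\nu$-means of $\varphi$ gives
$|\varphi(x)|\le C\sum_{Q\ni x}\ell(Q)m_Q$.

Fix a large $K$. Let $\mathcal S_k$ be the family of maximal cubes with $m_Q>K^k$,
and let $\mathcal S=\bigcup_{k\in\mathbb Z}\mathcal S_k$. If $Q\in\mathcal S_k$, then
$m_Q\le CK^k$. So the cubes of $\mathcal S_{k+1}$ cover at most $CK^{-2}\nu(Q)$ of
$Q$. Since $\log h$ has bounded mean oscillation, they cover at most $|Q|/2$. The
uncovered parts are disjoint as $Q$ runs over $\mathcal S$.

A cube with $K^k<m_Q\le K^{k+1}$ lies in a member of $\mathcal S_k$. Summing
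geometric series in $\ell(Q)$, we get
$|\varphi|\le C\sum_{Q\in\mathcal S}\ell(Q)m_Q1_Q$. For $f\ge0$, H\"older's
inequality and $(B_q)$ give
\begin{align*}
\int|\varphi\na h|f&\le C\sum_{Q\in\mathcal S}|Q|
\Big(\fint_Q|X|^2\Big)^{1/2}\Big(\fint_Qf^{q'}\Big)^{1/q'}\\
&\le C\int\mathcal M(|X|^2)^{1/2}\,\mathcal M(f^{q'})^{1/q'}
\le C\|X\|_p\|f\|_{p'},
\end{align*}
because $p>2$ and $p'>q'$.
\end{proof}

\noindent\textbf{Example.} Write $x=(x',x'')\in\R^k\times\R^{N-k}$, with
$3\le k\le N$. Let $V=\sigma(k-2-\sigma)|x'|^{-2}$, where $\sigma<(k-2)/2$ and
$\sigma\ne0$. Then $V$ is admissible and $h=|x'|^{-\sigma}$. Condition $(RH_{p'})$
means $p'\sigma<k$. By the weighted Hardy inequality in $x'$, condition $(C_p)$ means
$p(1+\sigma)<k$. So $\na A^{-1/2}$ is bounded on $L^p$ exactly when
\[
\frac{1+\sigma}k<\frac1p<1-\frac\sigma k .
\]
For $k=N$ this is the range found in \cite{HL}.

\section{Negative potentials}\label{s5}

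In this section $V\ge0$ is a strongly subcritical function. We begin with a
comparison principle. The proof uses the positivity of a difference of square roots.
For potentials of the opposite sign and $p\le2$, a positivity argument of this kind
appears in \cite{Ou2} and in the work quoted there.

\begin{teo}\label{comp}
Let $p\in(1;\infty)$ and assume that $\na A^{-1/2}$ is bounded on $L^p$. Then for
every measurable $V'$ with $|V'|\le V$ and all $u\in W^{1,2}$,
\[
\|(-\Delta-V')^{1/2}u\|_p\approx\|(-\Delta)^{1/2}u\|_p\approx\|\na u\|_p .
\]
\end{teo}

\begin{proof}
For $|U|\le V$, put $H_U=-\Delta-U$ and $E_U=(-\Delta)^{1/2}-H_U^{1/2}$. For
$u\in W^{1,2}$ we have $\|E_Uu\|_2\le C\|\na u\|_2$ and
\[
E_Uu=\frac1{2\sqrt\pi}\int_0^\infty(e^{-sH_U}-e^{s\Delta})u\,\frac{ds}{s^{3/2}},
\]
where the improper integral converges in $L^2$. If $|u|\le w$, then
\[
|e^{-sH_U}u|\le e^{-sA}w,\qquad
|(e^{-sH_U}-e^{s\Delta})u|\le(e^{-sA}-e^{s\Delta})w .
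\]
For bounded potentials this is clear from the Dyson series. The general case follows
by restricting both potentials to $\{V\le n\}$ and using strong resolvent
convergence. Thus $|E_Uu|\le E_Vw$ whenever $u,w\in W^{1,2}$ and $|u|\le w$.

Since $\|(-\Delta)^{1/2}u\|_p\le C\|\na u\|_p$, the operator
$K=(-\Delta)^{1/2}A^{-1/2}-I$ is bounded on $L^p$. Let $|U|,|U'|\le V$, let
$u\in W^{1,2}$, and put $f=H_{U'}^{1/2}u$. By the above,
\[
|E_U(H_{U'}+\delta)^{-1/2}f|\le E_V(A+\delta)^{-1/2}|f| .
\]
Both sides converge in $L^2$ as $\delta\to0$, and we obtain $|E_Uu|\le K|f|$. Take
$U=V'$, first with $U'=V'$ and then with $U'=0$. This gives the first equivalence.
For $V'=V$ it yields
$\|\na u\|_p\le C\|A^{1/2}u\|_p\le C\|(-\Delta)^{1/2}u\|_p$, which completes the
second.
\end{proof}

Recall that $K_N^\infty$ consists of the potentials in the local Kato class such
that $\sup_x\int_{|y|>R}V(y)|x-y|^{2-N}dy\to0$ as $R\to\infty$. Put
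$I_1V(x)=\int V(y)|x-y|^{1-N}dy$.

\begin{cor}[Euclidean]\label{kato}
Let $V\ge0$, $V\ne0$, be strongly subcritical and in $K_N^\infty$. For $p>2$,
$\na A^{-1/2}$ is bounded on $L^p$ if and only if $p<N$ and
\begin{equation}\label{trace}
\int(I_1V)^p|\varphi|^p\le C\int|\na\varphi|^p,\qquad\varphi\in\Lip .
\end{equation}
\end{cor}

\begin{proof}
By Zhao \cite{Zh}, $h$ is bounded above and below. So $(C_p)$ reads
$\|\varphi\na h\|_p\le C\|\na\varphi\|_p$. For $p\ge N$ this forces $\na h=0$, and
hence $V=0$. Let $p<N$. The Riesz representation $h=c+(-\Delta)^{-1}(Vh)$ gives
$|\na h|\le CI_1V$. So \eqref{trace} implies $(C_p)$.

Conversely, testing $-\Delta h=Vh$ with a cutoff gives
$r^{1-N}\int_{B(x,r)}V\le C\mathcal M(\na h)(x)$. By the theorem of Muckenhoupt and
Wheeden \cite{MW} and the weighted maximal inequality,
\[
\int(I_1V)^p\rho\le C\int|\na h|^p\rho
\]
for every $A_1$ weight $\rho$, with $C$ controlled by the $A_1$ constant. By
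\cite[Lemma 3.1]{MV1}, such a family of inequalities transfers the estimate
$\|\varphi\na h\|_p\le C\|\na\varphi\|_p$ from $|\na h|$ to $I_1V$.
\end{proof}

\noindent\textbf{Example.} Write $x=(x',x'')\in\R^2\times\R^{N-2}$ and
$\ell=\log(e/|x'|)$. Let
\[
V=\eta\,1_{\{|x|<1\}}\,|x'|^{-a}\ell^{-\gamma},
\]
where either $1<a<2$ and $\gamma\ge0$, or $a=2$ and $\gamma=3$. Then
$V\in K_N^\infty$, and $V$ is strongly subcritical for small $\eta>0$. Since
$h\approx1$, every $p\in(1;2]$ is allowed.

Let $a<2$. Integration in $y''$ shows that $I_1V\le C|x'|^{1-a}\ell^{-\gamma}$ for
$|x'|<1$, with a matching lower bound for $|x|<1/2$. Moreover $I_1V$ is bounded for
$|x'|\ge1$, and $I_1V\le C/|x|$ for $|x|\ge2$. For $2<p<N$, the Sobolev embedding in
the variable $x'$ gives
\[
\int_{|x''|<2}\ \sup_{|x'|<2}|\varphi|^p\,dx''\le C\|\na\varphi\|_p^p .
\]
With Hardy's inequality for $|x|\ge2$, we see that \eqref{trace} holds exactly when
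$|x'|^{1-a}\ell^{-\gamma}$ belongs to $L^p$ of the unit disc. Take $a=1+2/q$ with
$2<q<N$. The range is then $(1;q)$ if $\gamma=0$, and $(1;q]$ if $\gamma=1$.

If $a=2$ and $\gamma=3$, then $I_1V\ge c|x'|^{-1}\ell^{-2}$ near the origin, and the
range is $(1;2]$. So strong subcriticality gives no exponent $p>2$, however small
the constant $\alpha$ is, even in the class $K_N^\infty$.

\section{Schr\"odinger operators on Riemannian manifolds}\label{s6}

Let $M$ be a complete, connected, non-compact Riemannian manifold, and let $\Delta$
be its Laplace--Beltrami operator. Assume that for all balls
\begin{equation}\label{dp}
|2B|\le C|B|,\qquad
\int_B\Big|u-\fint_Bu\Big|^2\le Cr^2\int_B|\na u|^2 .
\end{equation}
Admissible potentials are defined as in Definition \ref{adm}. We assume no global
Sobolev inequality and no lower bound on the volume growth.

\begin{teo}
Assume \eqref{dp} and let $V$ be admissible. Then $A$ has a unique ground state $h$,
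up to a constant factor, and Theorem \ref{heat} holds. Moreover:
\begin{itemize}
\item[(i)] If $p\in(1;2)$ and $(RH_{p'})$ holds, then $\na A^{-1/2}$ is bounded on
$L^p(M)$.
\item[(ii)] If $p>2$ and $\na(-\Delta)^{-1/2}$ is bounded on $L^p(M)$, then
$\na A^{-1/2}$ is bounded on $L^p(M)$ if and only if $(C_p)$ holds.
\item[(iii)] If $p>2$ and $V\ge0$ is a strongly subcritical function, then
$\na A^{-1/2}$ is bounded on $L^p(M)$ if and only if $(C_p)$ holds and
$\na(-\Delta)^{-1/2}$ is bounded on $L^p(M)$.
\end{itemize}
\end{teo}

\begin{proof}
The manifold has infinite volume, so $A$ is injective. Section \ref{s2}, the direct
part of Theorem \ref{low}, and Theorem \ref{high} used only \eqref{dp} and the
consequences listed at the start of Section \ref{s2}. This gives the first
assertions, (i) and (ii).

The proof of Theorem \ref{comp} used one further fact, namely
$\|(-\Delta)^{1/2}u\|_p\le C\|\na u\|_p$. For $p>2$ this holds on $M$, by duality
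from the theorem of Coulhon and Duong \cite{CD}. Hence, if $V\ge0$ and
$\na A^{-1/2}$ is bounded on $L^p(M)$, so is $\na(-\Delta)^{-1/2}$. Together with
(ii), this proves (iii).
\end{proof}

\noindent\textbf{Remarks.} 1) If $M$ has non-negative Ricci curvature, then
\eqref{dp} holds \cite{SC}, and $\na(-\Delta)^{-1/2}$ is bounded on $L^p(M)$ for all
$p\in(1;\infty)$ \cite{Ba}. So for $p>2$, condition $(C_p)$ alone is necessary and
sufficient.

2) With \cite{CJLL} in place of \cite{CD}, Theorem \ref{comp} holds for $p>2$ on
every complete connected manifold of infinite volume. On such a manifold, adding a
strongly subcritical negative potential never enlarges the set of exponents $p>2$.

\begin{thebibliography}{99}\small
\bibitem{As} J. Assaad, Riesz transforms associated to Schr\"odinger operators with
negative potentials, Publ. Mat. 55 (2011); arXiv version, 2009.
\bibitem{AO} J. Assaad, E. M. Ouhabaz, Riesz transforms of Schr\"odinger operators
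on manifolds, J. Geom. Anal. 22 (2012).
\bibitem{ABA} P. Auscher, B. Ben Ali, Maximal inequalities and Riesz transform
estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative potentials,
Ann. Inst. Fourier 57 (2007).
\bibitem{AC} P. Auscher, T. Coulhon, Riesz transform on manifolds and Poincar\'e
inequalities, Ann. Sc. Norm. Super. Pisa 4 (2005).
\bibitem{ACDH} P. Auscher, T. Coulhon, X. T. Duong, S. Hofmann, Riesz transform on
manifolds and heat kernel regularity, Ann. Sci. \'Ec. Norm. Sup. 37 (2004).
\bibitem{AM} P. Auscher, J. M. Martell, Weighted norm inequalities, off-diagonal
estimates and elliptic operators I, Adv. Math. 212 (2007).
\bibitem{Ba} D. Bakry, \'Etude des transformations de Riesz dans les vari\'et\'es
riemanniennes \`a courbure de Ricci minor\'ee, Lecture Notes in Math. 1247 (1987).
\bibitem{BM} M. Biroli, U. Mosco, A Saint-Venant type principle for Dirichlet forms
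on discontinuous media, Ann. Mat. Pura Appl. 169 (1995).
\bibitem{BB} A. Bj\"orn, J. Bj\"orn, \emph{Nonlinear Potential Theory on Metric
Spaces}, EMS, 2011.
\bibitem{BK} S. Blunck, P. C. Kunstmann, Weak type $(p,p)$ estimates for Riesz
transforms, Math. Z. 247 (2004).
\bibitem{CJLL} R. Chen, R. Jiang, B. Li, H.-Q. Li, The Coulhon--Duong conjecture for
the Riesz transform on complete Riemannian manifolds, arXiv:2609.23503.
\bibitem{CD} T. Coulhon, X. T. Duong, Riesz transforms for $1\le p\le2$, Trans.
Amer. Math. Soc. 351 (1999).
\bibitem{De} B. Devyver, Heat kernel and Riesz transform of Schr\"odinger operators,
Ann. Inst. Fourier 69 (2019).
\bibitem{GH} C. Guillarmou, A. Hassell, Resolvent at low energy and Riesz transform
for Schr\"odinger operators on asymptotically conic manifolds I, Math. Ann. 341
(2008).
\bibitem{HL} A. Hassell, P. Lin, The Riesz transform for homogeneous Schr\"odinger
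operators on metric cones, Rev. Mat. Iberoam. 30 (2014).
\bibitem{JMV} B. Jaye, V. Maz'ya, I. Verbitsky, Existence and regularity of positive
solutions of elliptic equations of Schr\"odinger type, J. Anal. Math. 118 (2012).
\bibitem{KMVZZ} R. Killip, C. Miao, M. Visan, J. Zhang, J. Zheng, Sobolev spaces
adapted to the Schr\"odinger operator with inverse-square potential, Math. Z. 288
(2018).
\bibitem{MV1} V. Maz'ya, I. Verbitsky, Capacitary inequalities for fractional
integrals, with applications to partial differential equations and Sobolev
multipliers, Ark. Mat. 33 (1995).
\bibitem{MV2} V. Maz'ya, I. Verbitsky, The Schr\"odinger operator on the energy
space: boundedness and compactness criteria, Acta Math. 188 (2002).
\bibitem{MW} B. Muckenhoupt, R. Wheeden, Weighted norm inequalities for fractional
integrals, Trans. Amer. Math. Soc. 192 (1974).
\bibitem{Ou1} E. M. Ouhabaz, Weak type $(1,1)$ estimates for Riesz transforms of
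elliptic operators and magnetic Schr\"odinger operators, arXiv:2610.19469.
\bibitem{Ou2} E. M. Ouhabaz, $\mathcal R$-boundedness of Riesz transforms and
spectral multipliers of Schr\"odinger operators, arXiv:2610.19463.
\bibitem{Pe} C. P\'erez, Two weighted inequalities for potential and fractional type
maximal operators, Indiana Univ. Math. J. 43 (1994).
\bibitem{SC} L. Saloff-Coste, \emph{Aspects of Sobolev-Type Inequalities}, Cambridge
Univ. Press, 2002.
\bibitem{Sh1} Z. Shen, $L^p$ estimates for Schr\"odinger operators with certain
potentials, Ann. Inst. Fourier 45 (1995).
\bibitem{St} K.-T. Sturm, Analysis on local Dirichlet spaces I, II, III, J. Reine
Angew. Math. 456 (1994); Osaka J. Math. 32 (1995); J. Math. Pures Appl. 75 (1996).
\bibitem{Zh} Z. Zhao, Subcriticality and gaugeability of the Schr\"odinger operator,
Trans. Amer. Math. Soc. 334 (1992).
\end{thebibliography}
\end{document}
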